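\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theoremA}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\newcommand{\ii}{^{-1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\rank}{rank}

\title[On forks and intersections]{On forks and intersections of locally quasiconvex subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lazarovich and Munro bounded the rank of the intersection of two locally quasiconvex, torsion-free subgroups of a hyperbolic group by a function of their ranks.
We give a short proof, in which their coarse fiber product is replaced by a counting inequality valid in every finitely-generated group.
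\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{strongly Howson} \cite{ASS} if the rank of an intersection of two finitely-generated subgroups is bounded by a function of the two ranks.
Howson \cite{Howson} showed that free groups have this property.
For nontrivial subgroups $H_1,H_2$ of ranks $r_1,r_2$ in a free group, Hanna Neumann's inequality reads $\rank(H_1\cap H_2)-1\le 2(r_1-1)(r_2-1)$ \cite{Neumann}, and the factor $2$ was removed by Friedman \cite{Friedman} and Mineyev \cite{Mineyev}.
Surface groups are treated in \cite{Soma,AJ}.

Hyperbolic groups need not be strongly Howson, since the intersection may fail to be finitely-generated \cite{Rips}.
Lazarovich and Munro \cite{LM} observed that there is no uniform bound even among quasiconvex subgroups.
They then proved that there is one among \emph{locally quasiconvex} subgroups, those whose finitely-generated subgroups are all quasiconvex in the ambient group.
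The purpose of this article is to give a simpler proof of their theorem.

\begin{theoremA}[Lazarovich--Munro]\label{main thm}
For every hyperbolic group $G$ and all $r_1,r_2\in\mathbb N$ there is a number $r(r_1,r_2,G)$ such that
\[\rank(H_1\cap H_2)\le r(r_1,r_2,G)\]
whenever $H_1,H_2\le G$ are torsion-free, locally quasiconvex, and of ranks $r_1,r_2$.
\end{theoremA}

The model for the argument is the following reading of the classical proof for free groups \cite{Howson,Stallings}.

\begin{example}\label{example: free}
In a free group, let $a\wedge b$ be the longest common prefix of the reduced words $a$ and $b$.
For a subgroup $H$, let $\phi(H)$ be the number of cosets $H(a\wedge b)$ with $a,b\in H$.
These cosets are the basepoint and the branch vertices of the Stallings graph of $H$, so each of $\phi(H)$ and $\rank H$ is bounded in terms of the other.
A coset of $H_1\cap H_2$ is determined by a coset of $H_1$ and a coset of $H_2$, so $\phi(H_1\cap H_2)\le\phi(H_1)\phi(H_2)$.
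Howson's theorem follows.
\end{example}

Our main observation is that most of Example~\ref{example: free} needs no geometry.
In any group with a finite symmetric generating set $S$, the Gromov product lets one define the \emph{fork} $a\wedge b$, and hence $\phi$, so that
\begin{equation}\label{eq: main}
\rank(H_1\cap H_2)\le \#S\cdot\phi(H_1)\,\phi(H_2)
\end{equation}
for all subgroups $H_1,H_2$.
We therefore never build a geometric model of the intersection.
This removes the embedded carriers, the nullhomotopic tubes, the coarse fiber product and the surgery on it that make up \cite[Section~3]{LM}.

The proof takes up two sections.
In Section~\ref{sec: carriers} we show that a smallest labelled graph representing a subgroup as in Theorem~\ref{main thm} is uniformly undistorted (Theorem~\ref{thm: carriers}).
This statement is the main result of \cite[Section~2]{LM}, and the strategy of separating short edges from long ones is also known; compare \cite{KW,Souto,BS,KL,WW}.
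Our proof is shorter because a single move, due to Arzhantseva and Ol'shanskii \cite{AO}, is used to bound lengths directly.
It needs neither the Gromov product estimates of \cite{LM} nor an inductive hypothesis on subgraphs.
In Section~\ref{sec: forks} we prove \eqref{eq: main} and deduce from Theorem~\ref{thm: carriers} that $\phi(H_i)$ is bounded in terms of $r_i$ and $G$.
The only outside results used are the textbook facts \ref{undistorted}--\ref{local to global} below.

\section{Carriers}\label{sec: carriers}

Fix a hyperbolic group $G$, a finite symmetric generating set $S$, and the Cayley graph $X$, whose geodesic triangles are $\delta$-thin.
Write $|g|$ for word length, $d(g,h)=|g\ii h|$, and $N(R)$ for the number of elements of length at most $R$.
All paths are edge paths.
A path in $X$ is a \emph{$\kappa$-quasigeodesic} if each of its subpaths, from $x$ to $y$ say, has length at most $\kappa(d(x,y)+1)$.
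We recall the following.

\begin{enumerate}[label=(H\arabic*)]
\item\label{undistorted} A finitely-generated subgroup of $G$ is quasiconvex if and only if it is undistorted \cite[III.$\Gamma$.3.6]{BH}. In particular, conjugation preserves quasiconvexity.
\item\label{morse} For every $\kappa$ there is $M$ such that a $\kappa$-quasigeodesic and a geodesic with the same endpoints are at Hausdorff distance at most $M$ \cite[III.H.1.7]{BH}.
\item\label{local to global} For every $\mu$ there are $L,\kappa$ such that a path is a $\kappa$-quasigeodesic as soon as its subpaths of length at most $L$ are $\mu$-quasigeodesics \cite[Ch.~3, Thm.~1.4]{CDP}.
\end{enumerate}

A \emph{labelled graph} is a finite graph $A$ whose oriented edges are labelled by elements of $S$, with opposite orientations having inverse labels.
For a path $\gamma$ in $A$, let $|\gamma|$ be its length, let its \emph{label} $\ell(\gamma)\in G$ be the product of the labels of its edges, and put $\|\gamma\|=|\ell(\gamma)|$.
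The labels of the loops at a vertex $v$ form a finitely-generated subgroup $G(A,v)\le G$.
A path is \emph{tight} if no shorter path has the same endpoints and label.
Tight paths do not backtrack, and their subpaths are tight.

\begin{definition}[Carrier]
Let $H\le G$ have finite rank $r$.
A \emph{carrier} of $H$ is a connected labelled graph $A$ with a base vertex $*$ such that $G(A,*)=H$.
It is \emph{minimal} if $\rank\pi_1A\le r$ and $A$ has the fewest edges subject to this condition.
\end{definition}

A wedge of $r$ circles spelling generators of $H$ is a carrier, so minimal carriers exist.
The \emph{topological vertices} of a carrier are $*$ and the vertices of degree other than two.
They cut the graph into paths called \emph{topological edges}.
A \emph{segment} is a subpath of a topological edge, in either direction.

Suppose a minimal carrier has $V$ topological vertices and $E$ topological edges.
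A leaf other than $*$ could be deleted, so there is none, and $2E\ge 3(V-1)$.
Since $E-V+1\le r$, we get
\begin{equation}\label{eq: euler}
V\le 2r+1\quad\text{and}\quad E\le 3r.
\end{equation}

Our only other use of minimality is the next lemma.
Its proof is the Arzhantseva--Ol'shanskii move \cite{AO}, in the form of \cite[Definition~2.9]{KS}.
See \cite{Arzhantseva} for this graph method in general hyperbolic groups.

\begin{lemma}[Exchange]\label{lem: exchange}
Let $\gamma=\gamma_1\sigma\gamma_2$ be a path in a minimal carrier, where $\sigma$ is a segment and $\gamma_1,\gamma_2$ cross no edge of $\sigma$ in either direction.
Then $|\sigma|\le\|\gamma\|$.
\end{lemma}

\begin{proof}
We may assume $|\sigma|\ge1$.
Attach a new path $\eta$ of length $\|\gamma\|$ with the same endpoints and label as $\gamma$; when $\|\gamma\|=0$, this means identifying the endpoints.
The result is a carrier of the same subgroup, and the rank of $\pi_1$ has grown by at most one.
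The interior vertices of $\sigma$ still have degree two, since they are not endpoints of $\gamma$.
The path $\gamma_1\ii\eta\gamma_2\ii$ has the same endpoints and label as $\sigma$ and avoids its edges.
Hence deleting the interior of $\sigma$ leaves a carrier of the same subgroup and lowers the rank of $\pi_1$ by one.
By minimality, we deleted no more edges than we added.
\end{proof}

Quasiconvexity and torsion-freeness enter through the following lemma about graphs of bounded size.
Part~\ref{displacement} is a weak form of an estimate in \cite[Section~1.3]{WW}, and the device of passing to a power appears in \cite[Section~4]{KL}.

\begin{lemma}\label{lem: small graphs}
For every $n$ there is $\lambda=\lambda_n\ge1$ with the following property.
Let $B$ be a connected labelled graph with at most $n$ edges, and let $v$ be a vertex such that $K=G(B,v)$ is quasiconvex and torsion-free. Then
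\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{small tight} $|\alpha|\le\lambda(\|\alpha\|+1)$ for every tight path $\alpha$ in $B$ starting at $v$, and
\item\label{displacement} $|g|\le\lambda|g\ii kg|$ whenever $1\ne k\in K$ and $g\in G$ is a shortest element of $Kg$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are finitely many such pairs $(B,v)$, so it suffices to find $\lambda$ for one of them.

\ref{small tight} Let $\tau$ be a path of length at most $n$ with the same endpoints as $\alpha$.
The element $\ell(\alpha\tau\ii)\in K$ has length at most $\|\alpha\|+n$.
By \ref{undistorted}, it is the label of a loop $\omega$ at $v$ with $|\omega|\le C(\|\alpha\|+n)$, where $C$ depends only on $(B,v)$.
Tightness gives $|\alpha|\le|\omega\tau|\le C(\|\alpha\|+n)+n$.

\ref{displacement} Let $K$ be $q$-quasiconvex and put $\rho=q+2\delta$.
As $k$ has infinite order, some power $h=k^m$ with $1\le m\le N(4\rho)$ has $|h|>4\rho$.
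In a geodesic quadrilateral with corners $1,g,hg,h$, the midpoint of $[1,h]$ is within $2\delta$ of a point $p$ on another side.
Then $d(p,K)\le\rho$, while $d(p,1)$ and $d(p,h)$ exceed $\rho$.
By the choice of $g$, every point of $[1,g]$ has $1$ as a nearest point in $K$, and every point of $[h,hg]$ has $h$ as a nearest point in $K$.
So $p\in[g,hg]$, and
\[|g|=d(g,K)\le d(g,hg)+\rho\le m|g\ii kg|+\rho\le(N(4\rho)+\rho)\,|g\ii kg|.\qedhere\]
\end{proof}

\begin{theoremA}\label{thm: carriers}
For every $r$ there is $\kappa=\kappa(r,G)$ such that, in a minimal carrier $A$ of a locally quasiconvex, torsion-free subgroup $H$ of rank $r$, every tight path $\gamma$ satisfies $|\gamma|\le\kappa(\|\gamma\|+1)$.
\end{theoremA}

\begin{proof}
Let $L_n,\kappa_n$ be the constants given by \ref{local to global} for $\mu=11\lambda_n^2$.
We may take both to be non-decreasing in $n$.

Grow a subgraph $B\subseteq A$ from the set of topological vertices by the following rule: if $B$ has $n$ edges and some topological edge outside $B$ has length at most $L_n$, add it to $B$.
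By \eqref{eq: euler} this stops after at most $3r$ steps, each of which replaces $n$ by at most $n+L_n$.
So the final $B$ has $n$ edges, with $n$ bounded in terms of $r$ and $G$, and every topological edge outside $B$ is longer than $L_n$.
Each group $G(B,v)$ is conjugate to a finitely-generated subgroup of $H$, so Lemma~\ref{lem: small graphs} applies to the components of $B$ with $\lambda=\lambda_n$.
It suffices to prove that
\begin{equation}\label{eq: local}
|\gamma|\le 11\lambda^2(\|\gamma\|+1)\quad\text{for every tight $\gamma$ with $|\gamma|\le L_n$,}
\end{equation}
since every tight path then spells a $\kappa_n$-quasigeodesic in $X$.

If such a path $\gamma$ misses $B$, it is a segment, and $|\gamma|\le\|\gamma\|$ by Lemma~\ref{lem: exchange}.
Suppose it meets $B$.
It does not backtrack and is too short to cross a topological edge outside $B$, so
\[\gamma=\beta_1\ii\alpha\,\beta_2,\]
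where $\alpha$ lies in $B$ and $\beta_1,\beta_2$ are possibly trivial initial segments of oriented topological edges outside $B$.
Reversing $\gamma$ if necessary, assume $|\beta_1|\le|\beta_2|$.
We claim that
\begin{equation}\label{eq: tails}
|\beta_1|+|\beta_2|\le5\lambda\|\gamma\|.
\end{equation}

\textbf{Case 1:} $\beta_1,\beta_2$ have no edge in common.
Then Lemma~\ref{lem: exchange} gives $|\beta_i|\le\|\gamma\|$ for $i=1,2$.

\textbf{Case 2:} $\beta_1,\beta_2$ have an edge in common.
Together they are shorter than the topological edge containing them, so they enter it from the same end.
Thus $\beta_2=\beta_1\sigma$, and $\alpha$ is a loop at a vertex $v$.
Put $K=G(B,v)$, $k=\ell(\alpha)\in K$ and $g=\ell(\beta_1)$, so that $\ell(\gamma)=g\ii kg\,\ell(\sigma)$.
We have $k\neq1$, as otherwise $\gamma$ could be shortened to $\sigma$.

Lemma~\ref{lem: exchange} gives $|\sigma|\le\|\gamma\|$, and so $|g\ii kg|\le2\|\gamma\|$.
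Applied to the paths $\omega\beta_1$, with $\omega$ a loop in $B$ at $v$, it also shows that every element of $Kg$ has length at least $|\beta_1|$.
Hence $|g|=|\beta_1|$ and $g$ is a shortest element of $Kg$.
By Lemma~\ref{lem: small graphs}\ref{displacement}, $|\beta_1|\le2\lambda\|\gamma\|$.
Since $|\beta_1|+|\beta_2|=2|\beta_1|+|\sigma|$, this proves \eqref{eq: tails}.

\smallskip
By \eqref{eq: tails} and the triangle inequality, $\|\alpha\|\le6\lambda\|\gamma\|$.
Lemma~\ref{lem: small graphs}\ref{small tight} now gives $|\gamma|\le5\lambda\|\gamma\|+\lambda(6\lambda\|\gamma\|+1)$, which implies \eqref{eq: local}.
\end{proof}

\section{Forks}\label{sec: forks}

We now define $\phi$ and compare it with rank in both directions.
Order $S$, and order the words in $S$ first by length and then lexicographically.
The \emph{normal form} of $g\in G$ is the least word representing it.
Normal forms are geodesic, and their prefixes are normal forms.
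We identify elements with their normal forms, which gives a well-order $\prec$ on $G$.
Write $(a.b)=\frac12(|a|+|b|-|a\ii b|)$ for the Gromov product at $1$.

\begin{definition}[Fork]
The \emph{fork} $a\wedge b$ of $a,b\in G$ is the prefix of $a$ of length $\lfloor(a.b)\rfloor$.
For $H\le G$, put
\[\phi(H)=\#\{H(a\wedge b): a,b\in H\}\in\mathbb N\cup\{\infty\}.\]
\end{definition}

The first comparison does not use hyperbolicity and holds in any finitely-generated group.
We choose generators greedily, as in the Nielsen method of \cite{FJ} and the short bases of \cite{Gromov}.
For a qualitative relative, in which a subgroup of a cubulated group that is coarsely closed under medians is shown to be finitely-generated, see \cite[Theorem~4.10]{Fioravanti}.

\begin{lemma}\label{lem: rank by forks}
Every subgroup $H\le G$ satisfies $\rank H\le\#S\cdot\phi(H)$.
\end{lemma}

\begin{proof}
Put $h_0=1$.
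As long as $K_j=\gen{h_0,\dots,h_{j-1}}$ is not all of $H$, let $h_j$ be the least element of $H\setminus K_j$.
For $i<j$ we have $h_j\ii h_i\in H\setminus K_j$, so $|h_j\ii h_i|\ge|h_j|\ge|h_i|$, and therefore $(h_j.h_i)\le|h_j|/2$.
For $j\ge1$, let $x_j$ be the longest of the forks $h_j\wedge h_i$ with $i<j$.
Then $|x_j|\le|h_j|/2$, and we can write the normal form of $h_j$ as
\[h_j=x_js_jy_j,\qquad s_j\in S.\]
It suffices to show that $j\mapsto(Hx_j,s_j)$ is injective, for then the process ends with at most $\#S\cdot\phi(H)$ nontrivial generators.

First, $x_j$ is the least element of $Hx_j$.
Indeed, suppose $z\in Hx_j$ and $z\prec x_j$.
The words $zx_j\ii$ and $zs_jy_j$ represent elements of $H$ and have length at most $|h_j|$.
If either has length exactly $|h_j|$, then $|z|=|x_j|$, and that word is lexicographically earlier than $x_js_jy_j$.
So both elements precede $h_j$, and hence lie in $K_j$.
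Then $h_j=(zx_j\ii)\ii(zs_jy_j)\in K_j$, which is false.

Now suppose $(Hx_i,s_i)=(Hx_j,s_j)$ with $1\le i<j$.
By the above, $x_i=x_j$, so $h_i$ and $h_j$ share the prefix $x_js_j$.
Thus $(h_j.h_i)\ge|x_j|+1$, and $h_j\wedge h_i$ is longer than $x_j$, contrary to the choice of $x_j$.
\end{proof}

For the opposite comparison, we show that forks lie near the topological vertices of a minimal carrier.

\begin{lemma}\label{lem: forks by rank}
For every $r$ there is $c(r,G)$ such that $\phi(H)\le c(r,G)$ for all locally quasiconvex, torsion-free subgroups $H\le G$ of rank $r$.
\end{lemma}

\begin{proof}
Let $A$ be a minimal carrier of $H$, and let $\hat A$ be the cover corresponding to the kernel of $\ell\colon\pi_1(A,*)\to H$.
Its vertices are the pairs $(v,g)$ where $g$ is the label of a path from $*$ to $v$, and an edge $e$ from $v$ to $w$ lifts to edges from $(v,g)$ to $(w,g\ell(e))$.
The rule $f(v,g)=g$ defines a graph map $f\colon\hat A\to X$, which sends the lifts of each vertex $v$ onto a single coset $Hg_v$.
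Geodesics of $\hat A$ project to tight paths, so by Theorem~\ref{thm: carriers} their images under $f$ are $\kappa$-quasigeodesics.
Take $M$ from \ref{morse} and put
\[D=M+\delta+2,\qquad R=\kappa(2D+1).\]

Let $a,b\in H$ and $x=a\wedge b$.
By thinness, $x$ is within $\delta+1$ of all three sides of a geodesic triangle in $X$ with corners $1,a,b$.
Choose a geodesic triangle $\Delta$ in $\hat A$ with corners $(*,1),(*,a),(*,b)$.
By \ref{morse} there are vertices $p_1,p_2,p_3$, one on each side of $\Delta$, with $d(f(p_i),x)\le D$.
By Theorem~\ref{thm: carriers}, they are pairwise within $R$ in $\hat A$.

We claim that $p_1$ is within $R$ of a lift of a topological vertex.
If not, then $p_1,p_2,p_3$ lie in the interior of one lift of a topological edge.
This interior contains no corner of $\Delta$, so all three sides run through it, and they have an edge $uw$ in common.
A geodesic containing $uw$ has one endpoint nearer to $u$ than to $w$, and the other nearer to $w$ than to $u$.
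This sorts the three corners into two classes with no two in the same class, which is impossible.

It follows that $x$ is within $R+D$ of $Hg_v$ for some topological vertex $v$.
That is, $Hx=Hg_vy$ with $|y|\le R+D$.
By \eqref{eq: euler},
\[\phi(H)\le(2r+1)\,N(R+D).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main thm}]
A fork of two elements of $H_1\cap H_2$ is a fork of two elements of $H_1$, and also of two elements of $H_2$.
The map $(H_1\cap H_2)x\mapsto(H_1x,H_2x)$ is injective, so $\phi(H_1\cap H_2)\le\phi(H_1)\phi(H_2)$.
Lemma~\ref{lem: rank by forks} now gives \eqref{eq: main}, and Lemma~\ref{lem: forks by rank} turns this into
\[\rank(H_1\cap H_2)\le\#S\cdot c(r_1,G)\,c(r_2,G).\qedhere\]
\end{proof}

Lazarovich and Munro ask whether torsion can be allowed in Theorem~\ref{main thm}.
Our proof uses torsion-freeness only through Lemma~\ref{lem: small graphs}\ref{displacement}, and \eqref{eq: main} holds for all subgroups.
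A positive answer to the following would therefore settle their question.

\begin{question}
Is $\phi(H)$ bounded in terms of $\rank H$ and $G$ for locally quasiconvex subgroups $H\le G$ that have torsion?
\end{question}

\end{document}
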